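\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}
\allowdisplaybreaks[3]
\numberwithin{equation}{section}
\usepackage[body={16cm,23cm}]{geometry}
\newcommand{\C}{{\mathbb C}}
\newcommand{\gf}{{\mathfrak g}}
\newcommand{\pf}{{\mathfrak p}}
\newcommand{\nf}{{\mathfrak n}}
\newcommand{\uf}{{\mathfrak u}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Fc}{{\mathcal F}}
\newcommand{\Lc}{{\mathcal L}}
\newcommand{\cv}{\chi_{\rm v}}
\newcommand{\ca}{\chi_{\rm a}}
\newcommand{\cs}{\chi_{\rm s}}
\DeclareMathOperator{\PE}{PE}
\DeclareMathOperator{\PL}{PL}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{Nilpotent orbits, $E_{8}$ gauge bosons and plethystic formulas for the D0-D8-O8 index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Heterotic/type I$'$ duality predicts that $k$ D0-branes on an O8-plane with eight D8-branes form
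bound states in the ${\bf 120}$ of $SO(16)$ for even $k$, and in the ${\bf 128}$ for odd $k$.
Hwang, Kim, Kim and Park expressed this prediction, and its analogues for fewer D8-branes,
as plethystic formulas for contour integrals associated with $O(k)$, and checked them for $k \le 4$.
In this paper, we prove these formulas for all $k$ and for any number $N \le 8$ of D8-branes.
They are orientifold counterparts of Nekrasov's Magnificent Four formula.
The proof combines an expansion over nilpotent orbits of symmetric matrices with an $SL(4)$ symmetry
and a factorization property of a fermionic complex.
In a limit, we obtain the exotic instanton prepotential of the eight-dimensional $SO(8)$ gauge theory
to all orders, gravitational terms included. It agrees with the heterotic prediction,
which had been tested up to five instantons.
\end{abstract}
Keywords: D0-D8-O8 index, exotic instanton, Jeffrey-Kirwan residue, nilpotent orbit, plethystic exponential

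\section{Introduction}
This paper evaluates the index of the D0-D8-O8 quantum mechanics for an arbitrary number of D0-branes.

An O8-plane with $N$ D8-branes carries the gauge algebra $so(2N)$. String duality predicts that bound
states of D0-branes supply the gauge bosons which enlarge it to an exceptional algebra \cite{PW95,Se96,KaSi96,BGL97}.
For $N=8$, they should be the Kaluza-Klein modes of the $E_{8}$ vector multiplet on a Ho\v{r}ava-Witten wall,
split according to ${\bf 248}={\bf 120}+{\bf 128}$.
The dynamics of $k$ D0-branes is a quantum mechanics with the gauge group $O(k)$, and its equivariant index is a contour integral.
The case $k=1$ was computed in \cite{KKL12}.
Hwang, Kim, Kim and Park \cite{HKKP14} proposed closed formulas for the generating series for $0 \le N \le 8$,
and verified them for $k \le 4$ [section 3.4.3 in \cite{HKKP14}].
This series is also the factor which has to be removed from the D0-D4-D8-O8 index
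to obtain the instanton partition functions of the five-dimensional $E_{N+1}$ theories and of the E-string theory
\cite{HKKP14,CGO16}.

There is an older problem in one dimension lower. The D($-1$)-branes on an O7-plane with four D7-branes are
called exotic instantons, and they generate quartic couplings of an $SO(8)$ gauge theory in eight dimensions.
These couplings were reduced in \cite{BFFGLP09,FMP09} to integrals of the Moore-Nekrasov-Shatashvili type \cite{MNS98}.
The integrals were evaluated up to five instantons, and an all-order formula, which agrees with the heterotic string,
was conjectured [eq.\ (B.2) in \cite{FMP09}].
The couplings can also be derived from loops of D0-branes if the predicted spectrum of bound states is assumed \cite{PSU10}.
As far as we know, neither family of integrals has been evaluated for general $k$.

Without the orientifold plane, the gauge group is $U(k)$, and much more is known.
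The D0-D6 index was evaluated by Okounkov \cite{Ok15}. The D0-D8 index was conjectured by
Nekrasov and Piazzalunga \cite{Ne17,NP18}, and the conjecture was proven by Kool and Rennemo \cite{KR25}.
These proofs use Hilbert or Quot schemes, whose torus fixed points are labeled by plane or solid partitions.
The $O(k)$ model has neither a Fayet-Iliopoulos parameter nor a bosonic field in the vector representation.
Thus it has no such moduli scheme of stable objects, and its integrand has poles of higher order.

We replace the sum over fixed points with a sum over the Jordan types of one of the four symmetric matrices of the model.
This sum hides the permutation symmetry of the four equivariant parameters,
but its first few terms can be computed for all $k$ at once.
We show separately that the numerator of the single particle index is a symmetric Laurent polynomial.
The first few terms then determine it.
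Two ideas are taken from the unitary case: the control of poles by factorization is due to \cite{Ok15},
and the use of a Clifford module attached to four commuting matrices is due to \cite{KR25} (see also \cite{OT20}).
We need factorization only in one of the four directions, and we combine it with a theorem of Kontsevich and Soibelman \cite{KS10}.

In section 2, we fix notation and define the integrals.
In section 3, we state the formulas \eqref{main7}-\eqref{mainJ} and prove them.
We then derive the exotic instanton prepotential \eqref{prepot} from them.
Some remaining questions are collected in section 4.

\section{Contour integrals for $O(k)$}
This section recalls the integrals of \cite{HKKP14} in a form suited to our purpose.

\subsection{Notation}
Let $V=\C^{k}$ be the vector representation of $O(k)$. We denote the spaces of symmetric and
antisymmetric $k \times k$ matrices by $\pf=\pf_{k} \simeq S^{2}V$ and $\gf=\gf_{k} \simeq \wedge^{2}V$.
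Integrals over groups are taken over their compact forms, with total mass $1$.
We use parameters $q_{1},\dots,q_{4}$ and $m_{1}^{1/2},\dots,m_{N}^{1/2}$, where $0 \le N \le 8$, and set
\begin{align}
\kappa=q_{1}q_{2}q_{3}q_{4}, \qquad \Delta=\prod_{a=1}^{4}(1-q_{a}).
\end{align}
The vector, adjoint and half-spin characters of $so(2N)$ are
\begin{align}
\begin{split}
&\cv=\sum_{l=1}^{N}(m_{l}+m_{l}^{-1}), \qquad \ca=\wedge^{2}\cv, \\
&\cs=\frac{1}{2}\prod_{l=1}^{N}(m_{l}^{-\frac12}+m_{l}^{\frac12})+\frac{1}{2}\prod_{l=1}^{N}(m_{l}^{-\frac12}-m_{l}^{\frac12}).
\end{split}
\end{align}
Let $\psi_{n}$ raise all the variables, including a formal counting parameter $Q$, to the $n$-th power.
The plethystic exponential is $\PE[f]=\exp\bigl(\sum_{n \ge 1}\psi_{n}(f)/n\bigr)$, and $\PL$ is its inverse.
We use the same symbol for a representation and its character. Thus $\PE[cW]$ is the function
$g \mapsto \det_{W}(1-cg)^{-1}$ for a representation $W$ and a monomial $c$.
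Characters of superspaces are supercharacters, and $(1-cz^{\pm 1})$ stands for $(1-cz)(1-cz^{-1})$.

\subsection{Integrals over the group}
For $g \in O(k)$, we define
\begin{align}
\begin{split}
f_{k}(g)&=(-1)^{k}q_{4}^{-\frac{k(k-1)}{2}}
\frac{\prod_{a=1}^{3}\det_{\gf}(1-q_{a}q_{4}g)}{\prod_{a=1}^{4}\det_{\pf}(1-q_{a}g)}\,\Phi_{V}(g), \\
\Phi_{V}(g)&=\prod_{l=1}^{N}m_{l}^{-\frac{1}{2}\dim V}{\det}_{V}(1-m_{l}g).
\end{split}
\label{integrand}
\end{align}
For $\kappa=1$, this is the one-loop determinant of the D0-D8-O8 quantum mechanics.
The variables of \cite{HKKP14} are given by
\begin{align}
(q_{1},q_{2},q_{3},q_{4})=(tu,\ t/u,\ v/t,\ 1/(tv)).
\label{dictionary}
\end{align}
To fix the contour, one has to relax the condition $\kappa=1$ during the integration.\footnote{Throughout
the paper, the integrand is continued off $\kappa=1$ as written in \eqref{integrand}.
That the limit $\kappa \to 1$ then exists for every $k$ is a part of what we prove.
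We make no claim about other continuations of the numerator.}
For independent parameters with $0<|q_{a}|<1$, we set
\begin{align}
Z_{k}=\int_{O(k)}f_{k}(g)\,dg, \qquad Z=Z(Q;q)=\sum_{k \ge 0}Z_{k}Q^{k}, \qquad Z_{0}=1.
\label{defZ}
\end{align}

Let $B_{1},\dots,B_{4}$ be symmetric matrices of even variables, and let $\eta_{1},\eta_{2},\eta_{3}$ be
antisymmetric matrices of odd variables. The entries of $B_{a}$ have the weight $q_{a}$, and
those of $\eta_{a}$ have the weight $q_{a}q_{4}$. Let $\Fc_{k}=\wedge(V \otimes \C^{N})$, with weights
chosen so that its character is $\Phi_{V}$. We put
\begin{align}
\Cc_{k}=\C[B_{1},\dots,B_{4}]\otimes\wedge[\eta_{1},\eta_{2},\eta_{3}]\otimes\Fc_{k},
\qquad C_{k}=\Cc_{k}^{O(k)}.
\end{align}
By the Molien-Weyl formula, the character of $C_{k}$ is
\begin{align}
z_{k}=(-1)^{k}q_{4}^{\frac{k(k-1)}{2}}Z_{k}.
\label{defz}
\end{align}
Since $C_{k}$ is a finitely generated module over $\C[\pf^{4}]^{O(k)}$, this is a rational function.
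Its denominator is a product of factors $1-c$, where $c$ are monomials in $q_{1},\dots,q_{4}$.

\subsection{Jeffrey-Kirwan residues}
Let $\sigma=(\sigma_{+},\sigma_{-}) \in \{0,1\}^{2}$ and $k=2n+\sigma_{+}+\sigma_{-}$.
Take $g \in O(k)$ with the eigenvalues $x_{1}^{\pm 1},\dots,x_{n}^{\pm 1}$, and with $\sigma_{\pm}$ further eigenvalues $\pm 1$.
The Weyl integration formula for the two components of $O(k)$ gives
\begin{align}
Z=\sum_{\sigma}\sum_{n \ge 0}\frac{Q^{k}}{2^{n}n!}\oint F_{n,\sigma}(x)\prod_{i=1}^{n}\frac{dx_{i}}{2\pi{\rm i}\,x_{i}},
\qquad
F_{n,\sigma}(x)=\lambda_{\sigma}f_{k}(g)\prod_{\alpha}(1-\alpha).
\label{Weyl}
\end{align}
Here $\alpha$ runs over the non-constant eigenvalues of $g$ on $\gf$; $\lambda_{\sigma}=1$ for $\sigma=0:=(0,0)$,
and $\lambda_{\sigma}=1/2$ otherwise.

We use the Jeffrey-Kirwan rule \cite{JK95} in its iterated form (cf.\ section 2.3 in \cite{HKKP14}).
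Take generic values of $|q_{a}|<1$, and move the contours to $|x_{i}|=e^{r_{i}}$ with $1 \gg r_{1} \gg \dots \gg r_{n}>0$.
Integrate over $x_{1},\dots,x_{n}$ in this order. At each step, the contour is pushed to one of the endpoints $0,\infty$.
This produces residues at finite non-zero poles, and a contribution of the endpoint.
To choose the endpoint, we fix $\zeta_{1} \gg \dots \gg \zeta_{n}>0$, substitute the poles taken so far into
$\prod_{i}|x_{i}|^{\zeta_{i}}$, and go to the side on which this quantity tends to $0$.
The Jeffrey-Kirwan rule discards all the contributions of the endpoints.
We denote the series obtained from \eqref{Weyl} in this way by
\begin{align}
J=J(Q;q)=\sum_{k \ge 0}J_{k}Q^{k}.
\end{align}
Each $J_{k}$ is a finite sum of iterated residues. The D0-D8-O8 index is the value of $J$ at $\kappa=1$.

\section{Plethystic formulas for the D0-D8-O8 index}
We first state the formulas. Subsections 3.2-3.5 deal with $Z$ for $N=8$,
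and subsection 3.6 completes the proof in all cases.

\subsection{The formulas}
Our main result is the following. {\em For every $k$ and every $N \le 8$, the functions $Z_{k}$ and $J_{k}$
have no pole along $\kappa=1$. On this hypersurface, we have for $N \le 7$}
\begin{align}
J=Z=\PE\left[-\frac{\cs Q+\gamma_{N}Q^{2}}{\Delta}\right],
\qquad
\gamma_{N}=
\begin{cases}
0 & \text{for} \quad N \le 5,\\
1 & \text{for} \quad N=6,\\
\cv & \text{for} \quad N=7,
\end{cases}
\label{main7}
\end{align}
{\em and for $N=8$}
\begin{align}
Z&=\PE\left[-\frac{\cs Q+\bigl(\ca+\sum_{a=1}^{4}q_{a}\bigr)Q^{2}}{\Delta\,(1-Q^{2})}\right],
\label{mainZ}
\\
J&=\PE\left[-\frac{\cs Q+\bigl(\ca+\frac{1}{2}\sum_{a=1}^{4}(q_{a}+q_{a}^{-1})\bigr)Q^{2}}{\Delta\,(1-Q^{2})}\right].
\label{mainJ}
\end{align}
For $N=8$, $\ca$ and $\cs$ are the characters of ${\bf 120}$ and ${\bf 128}$. Under \eqref{dictionary}, we have
\begin{align*}
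\Delta&=t^{-2}(1-tu^{\pm 1})(1-tv^{\pm 1}), &
\sum_{a}(q_{a}+q_{a}^{-1})&=(t+t^{-1})(u+u^{-1}+v+v^{-1}).
\end{align*}
Thus \eqref{main7} and \eqref{mainJ} are the formulas proposed in \cite{HKKP14}.

\subsection{Expansion over nilpotent orbits}
Let $N=8$ and $y=q_{4}^{-1}$. We denote the elementary symmetric polynomials in the three variables
$q_{1},q_{2},q_{3}$ by $e_{1},e_{2},e_{3}$. Then $\kappa=1$ means $y=e_{3}$, but we do not impose this yet.

Let $\nu$ be a partition of $k$ with $n_{d}$ parts equal to $d$, and let $o(\nu)$ be the number of its odd parts.
We put $L_{\nu}=\prod_{d}O(n_{d})$, and denote the vector representation of $O(n_{d})$ by $M_{d}$. We define
\begin{align}
\begin{split}
&c_{dd'}=y^{\frac{|d-d'|}{2}}(1+y+\dots+y^{\min(d,d')-1}), \qquad
b_{d}=\sum_{0 \le i<\frac{d-1}{2}}y^{\frac{d-1}{2}-i},
\\
&P=\sum_{d}c_{dd}\,S^{2}M_{d}+\sum_{d<d'}c_{dd'}M_{d}M_{d'},
\\
&K=\sum_{d}c_{dd}\wedge^{2}\!M_{d}+\sum_{d<d'}c_{dd'}M_{d}M_{d'},
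\qquad K_{+}=K-\sum_{d}\wedge^{2}M_{d}.
\end{split}
\end{align}
We will prove the following formula for $0<|q_{1}|,|q_{2}|,|q_{3}|,|y|<1$:
\begin{multline}
Z_{k}=\sum_{\nu \vdash k}\kappa^{\dim K}y^{o(\nu)}
\int_{L_{\nu}}\PE\Bigl[(e_{1}+y)P-\kappa^{-1}e_{2}K-K_{+}-\cv\sum_{d}b_{d}M_{d}\Bigr]
\\
\times\prod_{d\ {\rm odd}}\Phi_{M_{d}}\;dg .
\label{orbit}
\end{multline}
In contrast to the domain of \eqref{defZ}, this domain meets the hypersurface $\kappa=1$.

First we recall the nilpotent orbits (cf.\ \cite{KoRa71}).
The $O(k)$-orbits of nilpotent elements of $\pf$ are classified by the Jordan type $\nu$.
A representative $X$ is the multiplication by $w$ on $V=\bigoplus_{d}\C[w]/(w^{d})\otimes M_{d}$,
where $\C[w]/(w^{d})$ has the bilinear form $(w^{i},w^{j})=\delta_{i+j,d-1}$.
Define $h \in \gf$ by $hw^{i}=(i-\frac{d-1}{2})w^{i}$, so that $[h,X]=X$.
Let $\pf^{X}$ and $\gf^{X}$ be the centralizers of $X$. The stabilizer of $X$ is $L_{\nu}\ltimes U$,
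where $U$ is unipotent, and its Lie algebra $\uf$ is the part of $\gf^{X}$ on which ${\rm ad}\,h$ is positive.

The torus multiplies a point $B_{4} \in \pf$ by $y$. We compose this action with the element $y^{-h}$ of the complex group $O(k)$,
so that $X$ becomes a fixed point. This does not change the action on $O(k)$-invariants.
The eigenvalues of ${\rm ad}\,h$ on ${\rm Hom}_{\C[w]}(\C[w]/(w^{d}),\C[w]/(w^{d'}))$ are the exponents of $y$ in $c_{dd'}$.
The transposition exchanges the blocks $(d,d')$ and $(d',d)$, and fixes the powers of $w$ in the diagonal blocks.
Therefore the characters for the modified action are
\begin{align}
(\pf^{X})^{*}=P, \quad (\gf^{X})^{*}=K, \quad \uf^{*}=K_{+}, \quad \nf=yP, \quad
V=\sum_{d}\sum_{i=0}^{d-1}y^{\frac{d-1}{2}-i}M_{d}.
\label{chars}
\end{align}
Here $\nf=\pf/[\gf,X]$ is the normal space to the orbit, which is dual to $\pf^{X}$ under the trace form.

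Let us introduce the Koszul differential
\begin{align}
\delta=\sum_{a=1}^{3}\sum_{i<j}[B_{a},B_{4}]_{ij}\frac{\partial}{\partial\eta_{a,ij}}
\end{align}
on $\Cc_{k}$. It preserves the weights for independent $q_{1},\dots,q_{4}$.
At $B_{4}=X$, it is the Koszul differential of three copies of the linear map $[\,\cdot\,,X]:\pf \to \gf$,
whose kernel is $\pf^{X}$ and whose cokernel is dual to $\gf^{X}$. Hence its homology at this point is
\begin{align}
W_{\nu}=\Sym(e_{1}P)\otimes\wedge(e_{1}y^{-1}K^{*})\otimes\Fc_{k},
\end{align}
where $K^{*}$ is obtained from $K$ by $y \mapsto y^{-1}$.

Put $R_{k}=\C[\tr B_{4},\dots,\tr B_{4}^{k}]$, and let
$\Gamma=\bigotimes_{j=1}^{k}\bigl(R_{k}\to R_{k}[1/\tr B_{4}^{j}]\bigr)$ be the \v{C}ech complex (the tensor product is over $R_{k}$).
Fix the degrees in $q_{1},q_{2},q_{3}$. The corresponding part of $\Cc_{k}$ is a finite complex of equivariant vector
bundles on the space $\pf$ of the matrices $B_{4}$, and that of $C_{k}$ is a finitely generated $R_{k}$-module.
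We compute the Euler character of this part of $(\Gamma\otimes_{R_{k}}C_{k},\delta)$ in two ways.

On the one hand, $\Gamma$ has cohomology only in degree $k$, and its Euler character is
$(-1)^{k}\prod_{j}y^{j}/(1-y^{j})=\prod_{j}(1-q_{4}^{j})^{-1}$.
Taking free resolutions, we see that the Euler character in question is the corresponding coefficient of $z_{k}$, expanded in powers of $y$.

On the other hand, the complex computes the $O(k)$-invariant part of the cohomology of $\Cc_{k}$ with supports in the nilpotent cone.
We apply the following three filtrations.
\begin{itemize}
\item[(i)] Filter the cone by closed unions of orbits. This reduces the supports to single orbits.
\item[(ii)] The local cohomology sheaf of a vector bundle along an orbit lies in degree $\dim\nf$.
Filter it by the order of poles. The quotients are homogeneous bundles on the orbit,
whose fibers at $X$ are the original fiber tensored with $\det\nf\otimes\Sym^{j}\nf$, $j \ge 0$.
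\item[(iii)] The invariant cohomology of the homogeneous bundle with a fiber $W$ is $H^{\bullet}(L_{\nu}\ltimes U,W)$,
which is computed by $(\wedge\uf^{*}\otimes W)^{L_{\nu}}$. Filter this complex so that the homology of $\delta$ is taken first.
\end{itemize}
All the exponents of $y$ in $\nf$ are positive, so that only finitely many $j$ contribute to a given weight.
Thus the cohomology is obtained from
\begin{align}
\bigoplus_{\nu \vdash k}\bigl(\wedge\uf^{*}\otimes\det\nf\otimes\Sym\nf\otimes W_{\nu}\bigr)^{L_{\nu}}[-\dim\nf]
\label{E1}
\end{align}
by cancelling pairs of vectors of the same weight and opposite parity. By \eqref{chars}, this gives
\begin{align}
z_{k}=\sum_{\nu \vdash k}(-1)^{\dim P}\int_{L_{\nu}}\det(yP)\,
\PE\bigl[(e_{1}+y)P-e_{1}y^{-1}K^{*}-K_{+}\bigr]\,\Phi_{V}\,dg
\label{orbit0}
\end{align}
as a power series in $q_{1},q_{2},q_{3}$ with Laurent series in $y^{1/2}$ as coefficients.
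The right hand side converges for $|q_{1}|,|q_{2}|,|q_{3}|<1$ and $0<|y|<1$.
After multiplication by the denominator of $z_{k}$, \eqref{orbit0} is therefore an identity of holomorphic functions.
Hence $z_{k}$ is regular on this domain, and {\em $Z_{k}$ has no pole along $\kappa=1$}.

We record one more consequence for subsection 3.4.
The exponents of $y$ in \eqref{E1} have a lower bound which does not depend on the degrees in $q_{1},q_{2},q_{3}$.
Thus the weight spaces of the cohomology of $(\Gamma\otimes_{R_{k}}C_{k},\delta)$ remain finite dimensional
after we put $y=e_{3}$. Its Euler character is then the expansion of $z_{k}|_{\kappa=1}$ at $q_{1}=q_{2}=q_{3}=0$.

It remains to rewrite \eqref{orbit0}. Put $s=\sum_{d}n_{d}d^{2}$. We have
\begin{align}
\dim P=\dim K+k, \qquad \det P=y^{\frac{s-k}{2}}\det K, \qquad y^{\dim K}(\det K)^{2}=y^{\frac{k^{2}-s}{2}}.
\label{dets}
\end{align}
The second relation uses $\det S^{2}M_{d}=\det\wedge^{2}M_{d}$ on $O(n_{d})$.
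The third one holds because the sum of $2j+1$ over the exponents $j$ in $c_{dd'}$ is $dd'$. We also have
\begin{align}
\PE[-e_{1}y^{-1}K^{*}]=(-\kappa y^{-2})^{\dim K}(\det K)^{-3}\PE[-\kappa^{-1}e_{2}K].
\end{align}
Taking \eqref{defz} into account, we find that the prefactor in $Z_{k}$ is
\begin{multline}
(-1)^{k}y^{\frac{k(k-1)}{2}}(-y)^{\dim P}\det P\;(-\kappa y^{-2})^{\dim K}(\det K)^{-3}
\\
=\kappa^{\dim K}y^{s} \qquad \text{[by \eqref{dets}]}.
\label{pref}
\end{multline}
In $\Phi_{V}$, we apply
\begin{align*}
{\det}_{M_{d}}(1-m_{l}y^{-j}g)=(-m_{l}y^{-j})^{n_{d}}\,{\det}_{M_{d}}(g)\,{\det}_{M_{d}}(1-m_{l}^{-1}y^{j}g)
\end{align*}
to all the factors with $j>0$. The signs cancel since $N$ is even.
Eight times the sum of the exponents in $b_{d}$ is $d^{2}$ for even $d$, and $d^{2}-1$ for odd $d$. Hence
\begin{align}
\Phi_{V}=y^{o(\nu)-s}\PE\Bigl[-\cv\sum_{d}b_{d}M_{d}\Bigr]\prod_{d\ {\rm odd}}\Phi_{M_{d}}.
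\label{flav}
\end{align}
The formula \eqref{orbit} follows from \eqref{orbit0}, \eqref{pref} and \eqref{flav}.

\subsection{The first terms of the expansion}
In subsections 3.3-3.5, we impose $\kappa=1$, that is, $y=e_{3}$.
By \eqref{orbit}, $Z_{k}$ is a power series in $q_{1},q_{2},q_{3}$.
We write $\equiv$ for the equality up to monomials in which one of these three variables has an exponent greater than $1$.
For example,
\begin{align}
y^{\frac12}q_{a}\equiv y^{\frac32}\equiv 0 \quad (a \le 3), \qquad
e_{1}^{2}\equiv 2e_{2}, \qquad e_{1}e_{2}\equiv 3e_{3}, \qquad e_{1}^{3}\equiv 6e_{3}.
\label{congr}
\end{align}
We will show
\begin{align}
\PL Z\equiv\bigl(1+e_{1}+e_{2}+(2+\ca)y\bigr)\frac{Q^{2}}{1-Q^{2}}+\cs\,y\,\frac{Q}{1-Q^{2}}.
\label{low}
\end{align}

Suppose first that all the parts of $\nu$ are even. The argument of $\PE$ in \eqref{orbit} reduces to
\begin{align}
\sum_{d}(e_{1}S^{2}M_{d}-e_{2}\wedge^{2}\!M_{d})
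+y\sum_{d}(S^{2}M_{d}-\wedge^{2}M_{d}-M_{d}M_{d+2})-y^{\frac12}\cv\sum_{d}M_{d}.
\label{arg}
\end{align}
By \eqref{congr}, the first sum does not mix with the other two.
In the plethystic exponential of the other two, the coefficient of $y^{1/2}$ has no invariants. The coefficient of $y$ is
\begin{align*}
\sum_{d}(S^{2}M_{d}-\wedge^{2}M_{d}-M_{d}M_{d+2})+\ca\,S^{2}M+(S^{2}\cv)\wedge^{2}\!M,
\qquad M=\sum_{d}M_{d}.
\end{align*}
Its integral over $L_{\nu}$ is $1+\ca$ times the number of $d$ with $n_{d}>0$.

The first sum in \eqref{arg} gives, for each $d$, the factor
\begin{align*}
1+e_{1}S^{2}M_{d}+e_{2}\bigl((S^{2}M_{d})^{\otimes 2}-\wedge^{2}M_{d}\bigr)
+e_{3}\bigl((S^{2}M_{d})^{\otimes 3}-3\,S^{2}M_{d}\otimes\wedge^{2}M_{d}\bigr).
\end{align*}
The terms containing $\wedge^{2}M_{d}$ have no $O(n_{d})$-invariants.
The dimensions of the invariants in $(S^{2}M_{d})^{\otimes r}$ for $r=1,2,3$ are
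\begin{align*}
(1,1,1) \quad \text{for} \quad n_{d}=1, \qquad (1,2,4) \quad \text{for} \quad n_{d}=2, \qquad
(1,2,5) \quad \text{for} \quad n_{d}\ge 3.
\end{align*}
In fact, the invariants are spanned by products of traces. On traceless symmetric matrices,
the trace of a product of two (resp.\ three) matrices is a non-zero function precisely for $n_{d}\ge 2$ (resp.\ $n_{d}\ge 3$).
Summing over $n_{d}\ge 0$ with the weight $x^{n_{d}}$, $x=Q^{d}$, we obtain
\begin{multline}
\frac{1+e_{1}x+e_{2}(x+x^{2})+e_{3}(x+3x^{2}+x^{3})+(1+\ca)yx}{1-x}
\\
\equiv\frac{\exp\bigl[(e_{1}+e_{2}+(2+\ca)y)x\bigr]}{1-x}
\equiv\PE\bigl[(1+e_{1}+e_{2}+(2+\ca)y)x\bigr]
\qquad \text{[by \eqref{congr}]}.
\label{even}
\end{multline}
The sum over all $\nu$ with $o(\nu)=0$ is the product of \eqref{even} over $d=2,4,6,\dots$.

For $o(\nu)=1$, \eqref{orbit} has the factor $y$, so that the plethystic exponential in it may be replaced with $1$.
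The remaining integral of $\Phi_{M_{d}}$ over $O(1)$ is $\cs$. These partitions contribute
\begin{align*}
\cs\,y\,\frac{Q}{1-Q^{2}}\prod_{i\ge 1}(1-Q^{2i})^{-1}.
\end{align*}
The partitions with $o(\nu)\ge 2$ do not contribute.
The operation $\PL$ respects $\equiv$, since the discarded ideal is stable under all $\psi_{n}$. This proves \eqref{low}.

\subsection{A fermionic complex and its symmetry}
We will show that $Z_{k}|_{\kappa=1}$ is symmetric in $q_{1},\dots,q_{4}$. For $\kappa=1$, the operator
\begin{align}
\delta'=\sum_{i<j}\bigl([B_{2},B_{3}]_{ij}\eta_{1,ij}+[B_{3},B_{1}]_{ij}\eta_{2,ij}+[B_{1},B_{2}]_{ij}\eta_{3,ij}\bigr)
\end{align}
also preserves the weights. Put $D=\delta+\delta'$. Then $D^{2}$ is proportional to the sum of
$\tr([B_{a},B_{4}][B_{b},B_{c}])$ over the cyclic permutations $(a,b,c)$ of $(1,2,3)$,
and it vanishes by the Jacobi identity. We define the superspace
\begin{align}
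H_{k}=H(C_{k},D).
\end{align}

We use the homological perturbation lemma (see \cite{Cr04}) in the following form.
\begin{itemize}
\item[(P)] Let $W$ be a ${\mathbb Z}$-graded vector space which is non-zero in finitely many degrees.
Let $\partial$ and $\partial'$ have the degrees $-1$ and $+1$, and suppose $\partial^{2}=(\partial+\partial')^{2}=0$.
Then $(W,\partial+\partial')$ is homotopy equivalent to $H(W,\partial)$ equipped with some odd differential.
\end{itemize}
The lemma applies because a contracting homotopy of $(W,\partial)$ onto its homology, composed with $\partial'$,
has the degree $2$ and is thus nilpotent.

Let $A_{k}$ be the polynomial ring generated by $\tr B_{a}^{j}$, $1 \le a \le 4$, $1 \le j \le k$.
The entries of all the commutators $[B_{a},B_{b}]$ are anticommutators of $D$ with $\eta_{c,ij}$ or
$\partial/\partial\eta_{c,ij}$, and hence act by zero on $H(\Cc_{k},D)$.
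Thus $H_{k}$ is a finitely generated module over the ring of $O(k)$-invariant functions on the scheme of commuting quadruples.
This ring is generated by traces of words in the $B_{a}$ \cite{Pr76}, and all such traces vanish on commuting nilpotent matrices.
By the graded Nakayama lemma, it is finite over $A_{k}$. Therefore {\em $H_{k}$ is a finitely generated $A_{k}$-module}.

For a finitely generated $A_{k}$-supermodule $W$ graded by the weights, we define the rational function
\begin{align}
\ch W=\frac{\sum_{i}(-1)^{i}\ch{\rm Tor}_{i}^{A_{k}}(W,\C)}{\prod_{a=1}^{4}\prod_{j=1}^{k}(1-q_{a}^{j})}.
\end{align}
It is additive in exact sequences. For any polynomial ring graded by the characters of a torus,
the Grothendieck group of finitely generated graded modules is generated by the free modules \cite{Th87}.
Hence the following identities reduce to the case of free modules, where they are immediate.
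\begin{itemize}
\item[(a)] Regard tensor products as modules through the restriction $A_{i+j}\to A_{i}\otimes A_{j}$ to block diagonal matrices.
Then $\ch(W\otimes W')=\ch W\ch W'$ and $\sum_{n}Q^{n}\ch\Sym^{n}W=\PE[Q\ch W]$.
\item[(b)] The Euler character of $\Gamma\otimes_{R_{k}}W$ is the expansion of $\ch W$ at $q_{1}=q_{2}=q_{3}=0$.
\end{itemize}
In (b), the cohomology has finite dimensional weight spaces, as one sees from a resolution of $W$ by free modules of finite rank.

Now consider the total complex of $(\Gamma\otimes_{R_{k}}C_{k},D)$.
The filtration by the \v{C}ech degree and (b) show that its Euler character is the expansion of $\ch H_{k}$.
On the other hand, grade it by the degree in $\eta$ minus the \v{C}ech degree.
We apply (P) to each weight space, where $\partial$ is the sum of $\delta$ and the \v{C}ech differential, and $\partial'=\delta'$.
By the consequence of \eqref{E1} recorded in subsection 3.2, the same Euler character is the expansion of $z_{k}$. Thus
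\begin{align}
z_{k}=\ch H_{k}, \qquad Z_{k}=(-1)^{k}q_{4}^{-\dim\gf}\ch H_{k} \qquad \text{for} \quad \kappa=1.
\label{Z=H}
\end{align}

Let ${\sf v}_{1},\dots,{\sf v}_{4}$ be a basis of $\C^{4}$ with the weights $q_{a}^{-1}$.
The wedge product and the trace form define a quadratic form on $E=\wedge^{2}\C^{4}\otimes\gf$.
The space $\wedge[\eta_{1},\eta_{2},\eta_{3}]$ is the spinor module of $E$:
for a cyclic permutation $(a,b,c)$ of $(1,2,3)$, the subspaces $({\sf v}_{a}\wedge{\sf v}_{4})\otimes\gf$ and
$({\sf v}_{b}\wedge{\sf v}_{c})\otimes\gf$ act by $\partial/\partial\eta_{a,ij}$ and $\eta_{a,ij}$, respectively.
The differential $D$ is the Clifford multiplication by the $SL(4)$-invariant element
$\sum_{a<b}({\sf v}_{a}\wedge{\sf v}_{b})\otimes[B_{a},B_{b}]$.
Since $SL(4)$ is simply connected, its action on $E$ lifts to the spinor module.
The lift commutes with $O(k)$, because $O(k)$ fixes the image of $sl(4)$ in $so(E)$.
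Under this lift, the vector $1$ has the weight $\prod_{a=1}^{3}(q_{a}q_{4})^{-\frac12\dim\gf}=q_{4}^{-\dim\gf}$.
Thus $SL(4)$ acts on $H_{k}$, and its maximal torus has the character $q_{4}^{-\dim\gf}\ch H_{k}$.
The normalizer of the torus preserves $A_{k}$. Together with \eqref{Z=H}, this shows that
{\em $Z_{k}|_{\kappa=1}$ is symmetric in $q_{1},\dots,q_{4}$}.

\subsection{Poles of the single particle index}
Let us define rational functions $G_{k}$ on the torus $\kappa=1$ by
\begin{align}
\PL Z=-\frac{1}{\Delta}\sum_{k\ge 1}G_{k}Q^{k}.
\label{defG}
\end{align}
They are symmetric in $q_{1},\dots,q_{4}$. In this subsection, we show that they are Laurent polynomials.

For $k=i+j$, put the off-diagonal blocks of all $B_{a}$ and $\eta_{a}$ equal to zero, and use $\Fc_{k}=\Fc_{i}\otimes\Fc_{j}$.
This defines a map $C_{k}\to C_{i}\otimes C_{j}$ which commutes with $D$.
These maps make $H=\bigoplus_{k\ge 0}H_{k}$ a coassociative and cocommutative supercoalgebra with $H_{0}=\C$.

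The space ${\rm Spec}\,R_{k}$ parametrizes the characteristic polynomials of $B_{4}$.
Let $\rho \in R_{i}\otimes R_{j}$ be the resultant, and put $R_{i,j}=(R_{i}\otimes R_{j})[\rho^{-1}]$.
Then ${\rm Spec}\,R_{i,j}$ parametrizes factorizations into two coprime monic factors, and it is \'etale over ${\rm Spec}\,R_{k}$.
We claim that the coproduct induces an isomorphism
\begin{align}
H_{k}\otimes_{R_{k}}R_{i,j}\simeq(H_{i}\otimes H_{j})[\rho^{-1}].
\label{fact}
\end{align}
A coprime factorization of the characteristic polynomial of a symmetric matrix splits $V$ into two orthogonal invariant subspaces. Hence
\begin{align*}
\pf_{k}\times_{{\rm Spec}\,R_{k}}{\rm Spec}\,R_{i,j}\simeq
O(k)\times^{O(i)\times O(j)}\{B_{4}\in\pf_{i}\oplus\pf_{j}\mid\rho\ne 0\}.
\end{align*}
Thus $C_{k}\otimes_{R_{k}}R_{i,j}$ is the $O(i)\times O(j)$-invariant part of the restriction of $\Cc_{k}$ to such block diagonal $B_{4}$.
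For these $B_{4}$, the map $B_{a}\mapsto[B_{a},B_{4}]$ preserves the blocks and is invertible on the off-diagonal ones.
Therefore the off-diagonal entries of $B_{a}$ and $\eta_{a}$ ($a\le 3$) form, with respect to $\delta$,
the Koszul complex of a linear isomorphism.
The surjection which puts them equal to zero has a $\delta$-acyclic kernel.
By (P), this kernel is also $D$-acyclic, and \eqref{fact} follows.

Let $\Lc(H)=\bigoplus_{k\ge 1}\Lc_{k}$ be the free Lie superalgebra generated by $\bigoplus_{k\ge 1}H_{k}$
with reversed parity, equipped with the differential given by the reduced coproduct (cf.\ \cite{Qu69}).
Each $\Lc_{k}$ is a direct summand of the finite sum of the $H_{k_{1}}\otimes\dots\otimes H_{k_{r}}$ with $k_{1}+\dots+k_{r}=k$,
and is a complex of finitely generated $A_{k}$-modules.
The enveloping algebra of $\Lc(H)$ is the tensor algebra on the same generators (the cobar construction),
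whose character is $(\sum_{k\ge 0}z_{k}Q^{k})^{-1}$ by \eqref{Z=H}.
The Poincar\'e-Birkhoff-Witt theorem and (a) give
\begin{align}
\PL\Bigl(\sum_{k\ge 0}z_{k}Q^{k}\Bigr)=-\sum_{k\ge 1}Q^{k}\ch\Lc_{k}=-\sum_{k\ge 1}Q^{k}\ch H(\Lc_{k}).
\label{PBW}
\end{align}

By cocommutativity, the coproduct $H\to H\otimes H$ is a map of coalgebras.
A factorization of a product of monic polynomials into two coprime factors amounts to a factorization of
each of these polynomials into two factors, such that all the first factors are coprime to all the second ones.
Applying \eqref{fact} to each tensor factor, we therefore obtain an isomorphism of complexes
\begin{align}
\Lc_{k}\otimes_{R_{k}}R_{i,j}\simeq\Lc(H\otimes H)_{i,j}[\rho^{-1}],
\end{align}
where the subscript on the right is the bidegree.
By the K\"unneth theorem for the cobar construction and the Poincar\'e-Birkhoff-Witt theorem, the projection
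$\Lc(H\otimes H)\to\Lc(H)\oplus\Lc(H)$ is a quasi-isomorphism.
Hence the right hand side is acyclic for $i,j>0$.
The spaces ${\rm Spec}\,R_{i,j}$ with $i,j>0$ cover all the polynomials with at least two distinct roots.
Thus $H(\Lc_{k})$ is supported where all the eigenvalues of $B_{4}$ coincide.
It has a finite filtration whose quotients are modules over the coordinate ring of this locus,
which is the polynomial ring in $\tr B_{4}$ and $\tr B_{a}^{j}$ ($a\le 3$, $j\le k$).

Let ${\mathcal R}$ be the ring obtained from the Laurent polynomials over ${\mathbb Q}$ in $q_{a}$ and $m_{l}^{1/2}$ (with $\kappa=1$)
by inverting $1-q_{a}^{j}$ for $a\le 3$ and $j\ge 1$. It is stable under all $\psi_{n}$. From \eqref{PBW}, we obtain
\begin{align}
(1-q_{4})\PL\Bigl(\sum_{k\ge 0}z_{k}Q^{k}\Bigr)\in{\mathcal R}[[Q]].
\label{adm}
\end{align}

We now use the theorem on admissible series [section 6.1, Theorem 9 in \cite{KS10}], in the following special case.
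Let $\Lambda$ be a $\lambda$-ring and $q$ a variable. If $a_{0}=1$ and
$(1-q)\PL(\sum_{k}a_{k}Q^{k})$ has coefficients in $\Lambda[q^{\pm 1}]$, then so has
\begin{align*}
(1-q)\PL\Bigl(\sum_{k}(-1)^{k}q^{-\frac{k(k-1)}{2}}a_{k}Q^{k}\Bigr).
\end{align*}
We apply this to $\Lambda={\mathcal R}$, where the $a_{k}$ are defined by requiring that
$(1-q)\PL(\sum_{k}a_{k}Q^{k})$ is the series \eqref{adm}, and then put $q=q_{4}$.
By \eqref{defz}, we find $(1-q_{4})\PL Z\in{\mathcal R}[[Q]]$, and thus $G_{k}\in{\mathcal R}$.
Consequently $G_{k}$ can have poles only along the divisors on which one of $q_{1},q_{2},q_{3}$ is a root of unity.
In particular, it has no pole along a divisor on which $q_{4}$ is a root of unity.
By the symmetry, it has no poles at all. Hence {\em $G_{k}$ is a symmetric Laurent polynomial}.

\subsection{Proof of the formulas}
We begin with \eqref{mainZ}. Let $G_{k}'=G_{k}-\cs$ for odd $k$, and $G_{k}'=G_{k}-\ca-\sum_{a=1}^{4}q_{a}$ for even $k$. We have
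\begin{align*}
-\frac{1}{y\Delta}=\frac{1}{(1-y)\prod_{a=1}^{3}(1-q_{a})}\equiv 1+e_{1}+e_{2}+2y,
\qquad y\sum_{a=1}^{4}q_{a}=1+ye_{1}\equiv 1.
\end{align*}
Comparing \eqref{low} with \eqref{defG}, we see that $yG_{k}'$ is a power series in $q_{1},q_{2},q_{3}$ with $yG_{k}'\equiv 0$.
Suppose that a monomial $q_{1}^{i_{1}}q_{2}^{i_{2}}q_{3}^{i_{3}}q_{4}^{i_{4}}$ occurs in the Laurent polynomial $G_{k}'$.
By the symmetry, we may assume that $i_{4}$ is the largest exponent. Then $yG_{k}'$ contains
$\prod_{a=1}^{3}q_{a}^{1+i_{a}-i_{4}}$, in which no exponent exceeds $1$. This is a contradiction.
Hence $G_{k}'=0$ for all $k$, which is \eqref{mainZ}.

The integrand for $N-1$ is obtained from that for $N$ by replacing $Q$ with $m_{N}^{1/2}Q$ and letting $m_{N}\to 0$.
This operation commutes with $\PE$. Applying it repeatedly to \eqref{mainZ},
we obtain the regularity along $\kappa=1$ and the formula \eqref{main7} for $Z$.

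Now we compare $J$ with $Z$, for independent $q_{1},\dots,q_{4}$. Put
\begin{align}
\omega(z)=q_{4}^{-2}\,\frac{(1-z^{\pm 1})\prod_{a=1}^{3}(1-q_{a}q_{4}z^{\pm 1})}{\prod_{a=1}^{4}(1-q_{a}z^{\pm 1})},
\qquad \omega(0)=\omega(\infty)=1.
\end{align}
For any decomposition $\{1,\dots,n\}=I\sqcup I'$, the integrand in \eqref{Weyl} factorizes as
\begin{align}
F_{n,\sigma}(x)=F_{|I|,0}(x_{I})\,F_{|I'|,\sigma}(x_{I'})\prod_{i\in I}\prod_{w}\omega(x_{i}w),
\label{split}
\end{align}
where $w$ runs over the eigenvalues of $g$ other than $x_{i}^{\pm 1}$, $i\in I$. In particular,
\begin{align}
\begin{split}
F_{n,0}(x)&=\prod_{i<j}\omega(x_{i}x_{j})\,\omega(x_{i}/x_{j})\prod_{i}F_{1,0}(x_{i}), \\
F_{1,0}(x)&=\frac{\prod_{a=1}^{3}(1-q_{a}q_{4})}{q_{4}\Delta}\,
\frac{\prod_{l=1}^{N}(m_{l}+m_{l}^{-1}-x-x^{-1})}{\prod_{a=1}^{4}(1-q_{a}x^{\pm 2})}.
\end{split}
\label{onebody}
\end{align}
The function $F_{1,0}$ has the same finite value at $0$ and $\infty$, and this value is zero for $N\le 7$.

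Let us carry out the procedure of subsection 2.3, but keep the endpoints, so that the result is $Z$.
Each pole in $x_{i}$ has the form $x_{i}=c$, or $x_{i}=cx_{j}^{\pm 1}$ with $j>i$, where $c$ is a constant.
When $x_{i}$ is about to be integrated, let $I$ consist of $i$ and the indices of the earlier variables
which have been expressed through $x_{i}$. We call $I$ a cluster.
If $x_{i}$ goes to an endpoint, every variable in the cluster goes to $0$ or $\infty$.
The residues taken so far are integrals over small circles, in the ratios $x_{j}/x_{j'}^{\pm 1}$ or in the fixed variables,
and they commute with this limit.
By \eqref{split}, the cluster decouples from all the other variables in the limit.
By \eqref{onebody}, its own contribution is the same for both endpoints, and vanishes for $N\le 7$.
Thus $J=Z$ for $N\le 7$, and \eqref{main7} is proven.

Let $N=8$. A term of the procedure is specified by a collection of disjoint clusters which go to the endpoints,
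the choices of the poles within each of them, and the choices of the poles for the remaining variables.
The rules for these choices are independent, and depend only on the order of the indices within each subset.
The exponential formula for set partitions therefore gives
\begin{align}
Z=J\exp\Bigl(\sum_{n\ge 1}\frac{\theta_{n}Q^{2n}}{2^{n}n!}\Bigr),
\label{Z=J}
\end{align}
where $\theta_{n}$ is the sum of the terms for $F_{n,0}$ in which all the variables form one cluster and go to an endpoint.

From \eqref{integrand}, we have $f_{k}(g;q^{-1})=(-1)^{\dim\gf}\det_{\gf}(g)\,\kappa^{k}f_{k}(g;q)$.
The sign here is $(-1)^{n}$, since the eigenvalue $1$ of a generic $g$ on $\gf$ has the multiplicity $n$. Hence
\begin{align}
F_{n,\sigma}(x^{-1};q^{-1})=(-1)^{n}\kappa^{k}F_{n,\sigma}(x;q).
\end{align}
The simultaneous inversion of $x$ and $q$ preserves the equation of every pole, and changes the sign of each $dx_{i}/x_{i}$.
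A term of $J$ contains $n$ residues, while a term of $\theta_{n}$ contains $n-1$ residues. Thus, as rational functions,
\begin{align}
J_{k}(q^{-1})=\kappa^{k}J_{k}(q), \qquad \theta_{n}(q^{-1})=-\kappa^{2n}\theta_{n}(q).
\end{align}
Substituting these into \eqref{Z=J}, we obtain
\begin{align}
J(Q;q)^{2}=Z(Q;q)\,Z(Q/\kappa;q^{-1}).
\label{JZZ}
\end{align}
Since $J_{0}=1$, this shows that $J_{k}$ is regular along $\kappa=1$. On this hypersurface, $\Delta$ is invariant under $q\mapsto q^{-1}$.
Hence \eqref{mainJ} follows from \eqref{mainZ} and \eqref{JZZ}.

\subsection{Eight-dimensional limit: the exotic instanton prepotential}
Let $k=2n+\tau$ with $\tau\in\{0,1\}$, and let $\xi\in\gf$ have the eigenvalues $\pm\xi_{1},\dots,\pm\xi_{n}$, and also $0$ if $\tau=1$.
The partition function of $k$ exotic instantons for $SO(8)$ is \cite{BFFGLP09,FMP09}\footnote{In \cite{FMP09},
the numerator is written with $\epsilon_{2}+\epsilon_{3}$ in place of $\epsilon_{1}+\epsilon_{4}$, and so on.
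These differ only in sign for $\sum_{a}\epsilon_{a}=0$. Off this hyperplane, we use the continuation which corresponds to \eqref{integrand}.}
\begin{multline}
Y_{k}=\frac{16^{k}}{2^{n+\tau}n!}\int\prod_{i=1}^{n}\frac{d\xi_{i}}{2\pi{\rm i}}\prod_{\alpha}\alpha(\xi)
\\
\times\frac{\prod_{a=1}^{3}\det_{\gf}(\epsilon_{a}+\epsilon_{4}+\xi)\prod_{l=1}^{4}\det_{V}(\phi_{l}+\xi)}
{\prod_{a=1}^{4}\det_{\pf}(\epsilon_{a}+\xi)},
\label{defY}
\end{multline}
where $\alpha$ runs over the roots of $so(k)$. We take generic $\epsilon_{a}>0$ and contours along the imaginary axis,
and evaluate the integral by the additive version of the rule in subsection 2.3.
We set $Y(Q;\phi)=\sum_{k\ge 0}Y_{k}Q^{k}$ and
\begin{align}
\begin{split}
&p_{r}=\sum_{l=1}^{4}\phi_{l}^{r}, \qquad g_{r}=\sum_{a=1}^{4}\epsilon_{a}^{r}, \qquad
{\rm Pf}=\phi_{1}\phi_{2}\phi_{3}\phi_{4}, \\
&\ell_{r}=\sum_{k\ge 1}\sum_{n|k}\frac{Q^{rk}}{n}, \qquad
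\ell_{\rm odd}=\sum_{k\ {\rm odd}}\sum_{n|k}\frac{Q^{k}}{n}.
\end{split}
\end{align}
{\em The rational functions $Y_{k}$ have no pole along $\sum_{a}\epsilon_{a}=0$, and on this hyperplane}
\begin{multline}
\epsilon_{1}\epsilon_{2}\epsilon_{3}\epsilon_{4}\log Y
=8\,{\rm Pf}\,\ell_{\rm odd}+p_{4}(\ell_{2}-\ell_{4})-p_{2}^{2}\Bigl(\ell_{2}-\frac{\ell_{4}}{2}\Bigr)
\\
+\Bigl(\frac{p_{2}g_{2}}{4}-\frac{g_{4}}{32}-\frac{g_{2}^{2}}{64}\Bigr)\ell_{2}.
\label{prepot}
\end{multline}
This is the formula conjectured in [eq.\ (B.2) in \cite{FMP09}].

To prove it, we take $N=8$ and put
\begin{align}
q_{a}=e^{-\beta\epsilon_{a}}, \qquad m_{l}^{\frac12}=e^{-\frac{\beta\phi_{l}}{2}}, \qquad
m_{l+4}^{\frac12}={\rm i}\,e^{-\frac{\beta\phi_{l}}{2}} \qquad (1\le l\le 4).
\label{scaling}
\end{align}
Each residue in $J$ is taken at a point $x_{i}=\pm e^{-\beta\xi_{i}}$, where $\xi_{i}$ are linear forms in $\epsilon$.
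The signs split $V$ into $V_{+}\oplus V_{-}$, and no pole connects variables of opposite signs.
Thus a term of $J$ corresponds to a choice of the signs and a pair of terms of \eqref{defY}, one for $V_{+}$ and one for $V_{-}$.
Let $\beta\to 0$ in the variables $\xi_{i}$.
The factors which vanish in this limit give the two integrands \eqref{defY}.
The powers of $\beta$ cancel in each of them, since $4k+4\dim\gf-4\dim\pf=0$.
The remaining flavor factors give $16^{\dim V}$.
Each non-constant eigenvalue on $V_{+}\otimes V_{-}$ gives $2\cdot 2^{3}/2^{4}=1$.
For $\sigma=(1,1)$, the constant eigenvalue $-1$ gives $1/2$, so that $\lambda_{\sigma}$ is replaced with $2^{-\sigma_{+}-\sigma_{-}}$ in all cases.
Therefore
\begin{align}
\lim_{\beta\to 0}J(-Q;q)=Y(Q;\phi)^{2}.
\label{limit}
\end{align}

Near $\epsilon=\phi=0$ (for $\beta=1$), $J_{k}$ is a holomorphic function divided by a product of linear forms in $\epsilon$.
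By the regularity along $\kappa=1$, the form $\sum_{a}\epsilon_{a}$ can be omitted from this product.
Thus every homogeneous component of $J_{k}$ can be restricted to $\sum_{a}\epsilon_{a}=0$.
By \eqref{limit}, the components of negative degree vanish, and those of degree zero form $Y^{2}$.
This proves the regularity of $Y_{k}$. Moreover, $2\log Y$ is the component of degree zero of the logarithm of \eqref{mainJ}, with $Q$ replaced by $-Q$.

Let $\chi_{\pm},\chi_{8},\chi_{28}$ be the half-spin, vector and adjoint characters of $so(8)$ at $e^{-\phi}$,
where $\chi_{+}$ is $\cs$ for $N=4$. Under \eqref{scaling}, we have
\begin{align*}
\psi_{n}(\cs)=\chi_{+}^{2}+(-1)^{n}\chi_{-}^{2}, \qquad \psi_{n}(\ca)=2\chi_{28}+(-1)^{n}\chi_{8}^{2},
\end{align*}
with $\phi$ replaced by $n\beta\phi$. The common rescaling of $\phi$ and $\epsilon$ by $n\beta$ does not affect the component of degree zero.
The sums over $n$ are
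\begin{align*}
&\sum_{n\ {\rm odd}}\frac{Q^{n}}{n(1-Q^{2n})}=\ell_{\rm odd}, &
&\sum_{n\ {\rm even}}\frac{Q^{n}}{n(1-Q^{2n})}=\frac{\ell_{2}-\ell_{4}}{2}, \\
&\sum_{n\ge 1}\frac{Q^{2n}}{n(1-Q^{2n})}=\ell_{2}, &
&\sum_{n\ge 1}\frac{(-1)^{n}Q^{2n}}{n(1-Q^{2n})}=\ell_{4}-\ell_{2}.
\end{align*}
Hence $2\epsilon_{1}\epsilon_{2}\epsilon_{3}\epsilon_{4}\log Y$ is the component of degree four of
\begin{multline}
\prod_{a=1}^{4}\frac{\epsilon_{a}/2}{\sinh(\epsilon_{a}/2)}
\Bigl[(\chi_{+}^{2}-\chi_{-}^{2})\ell_{\rm odd}
-\Bigl(\frac{\chi_{+}^{2}+\chi_{-}^{2}}{2}-\chi_{8}^{2}\Bigr)(\ell_{2}-\ell_{4})
\\
-\Bigl(2\chi_{28}+\sum_{a=1}^{4}\cosh\epsilon_{a}\Bigr)\ell_{2}\Bigr].
\label{deg4}
\end{multline}
Up to terms of degree greater than four, we have
\begin{align*}
&\prod_{a=1}^{4}\frac{\epsilon_{a}/2}{\sinh(\epsilon_{a}/2)}=1-\frac{g_{2}}{24}+\frac{g_{2}^{2}}{1152}+\frac{g_{4}}{2880},
\qquad \chi_{+}^{2}-\chi_{-}^{2}=16\,{\rm Pf},
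\\
&\frac{\chi_{+}^{2}+\chi_{-}^{2}}{2}-\chi_{8}^{2}=p_{2}^{2}-2p_{4},
\qquad
2\chi_{28}+\sum_{a=1}^{4}\cosh\epsilon_{a}=60+12p_{2}+\frac{g_{2}}{2}+p_{2}^{2}+\frac{g_{4}}{24}.
\end{align*}
Inserting these into \eqref{deg4} gives \eqref{prepot}.

\section{Concluding remarks}
We have evaluated the D0-D8-O8 index for any number of D0-branes and $N\le 8$.
For $N=8$, the part of the single particle index which depends on the flavor parameters consists of one ${\bf 128}$ for each odd $k$
and one ${\bf 120}$ for each even $k$, as required by the $E_{8}$ vector multiplet.
By \eqref{mainZ} and \eqref{mainJ}, this part is the same whether the poles at $0$ and $\infty$ are kept or discarded.

Several problems remain. For $N>8$, the flavor factor contains more negative powers of $y$ than \eqref{pref} can compensate,
and the computation of subsection 3.3 no longer suffices.
It would be interesting to determine the single particle index in this range,
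as well as the prepotentials for the gauge groups larger than $SO(8)$ studied in \cite{FMP09}.
Another problem is to add D4-branes. They break the $SL(4)$ symmetry, so that the first step of subsection 3.6 needs a substitute.
Finally, we have computed only the characters of the spaces $H_{k}$.
One may ask whether the Lie bracket of the loop algebra of $E_{8}$ can be constructed from these spaces.

\begin{thebibliography}{99}
\bibitem{PW95} J. Polchinski, E. Witten, Evidence for heterotic-type I string duality, Nucl. Phys. B 460 (1996) 525.
\bibitem{Se96} N. Seiberg, Five dimensional SUSY field theories, non-trivial fixed points and string dynamics, Phys. Lett. B 388 (1996) 753.
\bibitem{KaSi96} S. Kachru, E. Silverstein, On gauge bosons in the matrix model approach to M theory, Phys. Lett. B 396 (1997) 70.
\bibitem{BGL97} O. Bergman, M. R. Gaberdiel, G. Lifschytz, String creation and heterotic-type I$'$ duality, Nucl. Phys. B 524 (1998) 524.
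\bibitem{KKL12} H.-C. Kim, S.-S. Kim, K. Lee, 5-dim superconformal index with enhanced $E_{n}$ global symmetry, arXiv:1206.6781.
\bibitem{HKKP14} C. Hwang, J. Kim, S. Kim, J. Park, General instanton counting and 5d SCFT, JHEP 07 (2015) 063, arXiv:1406.6793.
\bibitem{CGO16} C.-M. Chang, O. Ganor, J. Oh, An index for ray operators in 5d $E_{n}$ SCFTs, arXiv:1608.06284.
\bibitem{BFFGLP09} M. Bill\`o, L. Ferro, M. Frau, L. Gallot, A. Lerda, I. Pesando, Exotic instanton counting and heterotic/type I$'$ duality, JHEP 07 (2009) 092, arXiv:0905.4586.
\bibitem{FMP09} F. Fucito, J. F. Morales, R. Poghossian, Exotic prepotentials from D($-1$)D7 dynamics, JHEP 10 (2009) 041, arXiv:0906.3802.
\bibitem{MNS98} G. Moore, N. Nekrasov, S. Shatashvili, D-particle bound states and generalized instantons, Commun. Math. Phys. 209 (2000) 77.
\bibitem{PSU10} C. Petersson, P. Soler, A. M. Uranga, D-instanton and polyinstanton effects from type I$'$ D0-brane loops, arXiv:1001.3390.
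\bibitem{Ok15} A. Okounkov, Lectures on K-theoretic computations in enumerative geometry, arXiv:1512.07363.
\bibitem{Ne17} N. Nekrasov, Magnificent four, arXiv:1712.08128.
\bibitem{NP18} N. Nekrasov, N. Piazzalunga, Magnificent four with colors, Commun. Math. Phys. 372 (2019) 573.
\bibitem{KR25} M. Kool, J. V. Rennemo, Proof of a magnificent conjecture, arXiv:2507.02852.
\bibitem{OT20} J. Oh, R. P. Thomas, Counting sheaves on Calabi-Yau 4-folds, I, Duke Math. J. 172 (2023) 1333.
\bibitem{KS10} M. Kontsevich, Y. Soibelman, Cohomological Hall algebra, exponential Hodge structures and motivic Donaldson-Thomas invariants, Commun. Number Theory Phys. 5 (2011) 231, arXiv:1006.2706.
\bibitem{JK95} L. C. Jeffrey, F. C. Kirwan, Localization for nonabelian group actions, Topology 34 (1995) 291.
\bibitem{KoRa71} B. Kostant, S. Rallis, Orbits and representations associated with symmetric spaces, Amer. J. Math. 93 (1971) 753.
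\bibitem{Cr04} M. Crainic, On the perturbation lemma, and deformations, arXiv:math/0403266.
\bibitem{Pr76} C. Procesi, The invariant theory of $n\times n$ matrices, Adv. Math. 19 (1976) 306.
\bibitem{Th87} R. W. Thomason, Algebraic K-theory of group scheme actions, in: Algebraic topology and algebraic K-theory, Ann. of Math. Stud. 113 (1987) 539.
\bibitem{Qu69} D. Quillen, Rational homotopy theory, Ann. of Math. 90 (1969) 205, Appendix B.
\end{thebibliography}
\end{document}
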